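\documentclass{amsart}
\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\tor{{\rm tor}}
\def\bb{{\rm bb}}
\def\bs{\backslash}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Ocal{{\mathcal O}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\Alb{\operatorname{Alb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Cartier divisors defined by arrangements]{Cartier divisors defined by
arrangements: the failure of the local-global principle for ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


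\begin{abstract}
Looijenga asked whether an arithmetic arrangement in a complex ball that
defines a Cartier divisor on the Baily-Borel compactification is the divisor of
an automorphic form. We answer this in the negative, in every dimension
$\ge 2$ and for every Hermitian form over an imaginary quadratic field: for a
suitable arithmetic group such a Cartier divisor can even be blown down to a
finite set. We also show that the Picard number of a Baily-Borel
compactification can grow linearly with its volume.
\end{abstract}
\maketitle

\section*{Introduction}
Can one tell from the cusps alone whether an arrangement of hyperballs is cut
out by an automorphic form? Let $\BB$ be the complex ball of dimension $n\ge 2$
attached to a Hermitian form over an imaginary quadratic field, $\G$ an
arithmetic group acting on it, and $X^\bb$ the Baily-Borel compactification of
$X=\G\bs\BB$, with its ample automorphic line bundle $\Lcal$. If a
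$\G$-invariant sum of rational hyperballs is the divisor of an automorphic form,
then it defines a Cartier divisor on $X^\bb$. For $n\ge 3$ this is a severe
restriction: at each cusp the hyperballs through that cusp give Hermitian forms
of rank one on $\CC^{n-1}$, and their weighted sum has to be a multiple of a
given definite form. Looijenga \cite[Question 6.1]{looij} asked whether the
Cartier condition is also sufficient, both for effective divisors and for
arbitrary ones.

For domains of type IV there is much evidence in favor of such a local-global
principle. It was established for unimodular lattices by Bruinier and Freitag
\cite{bf} and for more general lattices by M\"uller \cite{muller}. Building on
\cite{hlmy}, Li and Ye \cite{liye} proved that for every congruence group in
dimension $\ge 10$ the rational Picard group of the Baily-Borel compactification
is spanned by $\Lcal$. For the ball, the local obstructions were computed by
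Hofmann \cite{hof2}, and Yao \cite{yao} recently asked whether, under suitable
hypotheses on the lattice, the classes of Heegner divisors that extend to
$X^\bb$ span a line.

We prove that the answer to both of Looijenga's questions is no, and that a
Cartier arrangement can be as far from ample as a divisor can be. Take any
effective arrangement divisor that is Cartier, for instance the divisor of a
holomorphic Borcherds product. Our main result, Theorem \ref{main}, says that
after passage to a subgroup of finite index it breaks up into \emph{reduced
Cartier divisors, each of which has an ample conormal bundle}. Each piece can
therefore be blown down to a finite set, and it does not contain the zero set of
any nonconstant automorphic form. Any finite collection of rational hyperballs
lies in such a piece (Corollary \ref{answer}). The same construction shows that
every $X$ has a finite cover with cyclic covers of arbitrarily large degree $m$
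whose Baily-Borel compactifications have Picard number at least $m$ (Theorem
\ref{picard}). The groups that we construct are arithmetic, as the question
demands, but they are not congruence groups, and we prove nothing about the
question restricted to those.

The proof rests on the fact that, on a suitable cover, the divisor $D$ defined
by a hyperball is a connected component of a fiber of a morphism from the
toroidal compactification to an abelian variety (Theorem \ref{fiber}). A cyclic
isogeny of degree $m$ onto that abelian variety splits $D$ into $m$ parts. For a
general isogeny, the stabilizer of any cusp on $D$ permutes these parts
transitively by torsion translations, and so the parts cannot be told apart in
the rational class group of that cusp. Globally they are quite distinct: each
part has normal bundle $\Lcal^{-1}$, and it has a small intersection number with
every curve that meets $X$ and does not lie on that part. If we retain the same
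fraction $1/m$ of every component of a Cartier arrangement, then the local
conditions are preserved, whereas the negative self-intersections come to
dominate.

Several ingredients are borrowed. Holomorphic differentials on ball quotients
were constructed from theta series by Kazhdan \cite{kazhdan} and, as derivatives
of theta functions, by Shimura \cite{shimura}. We write them in a form that
displays their values along a hyperball and at a cusp. Moving such differentials
around with the commensurator, so as to control the Albanese map, is a device of
Eyssidieux \cite{eys}; see also \cite{lp}. Abelian covers in which the cusps do
not split were used by Stover \cite{stover}, and the link between long periods
and small multiplicities of curves on an abelian variety is due to Lazarsfeld
\cite{laz}.

\section{Arrangement divisors near a cusp}

\subsection{The two compactifications}\label{setup}
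We fix an imaginary quadratic field $k=\QQ(\sqrt{-d})\subset\CC$ and a complex
vector space $W$ with a Hermitian form $\psi$ of signature $(1,n)$, $n\ge 2$,
both defined over $k$. The form is linear in its first argument. The positive
lines in $W$ make up the ball $\BB$, and $\LL$ is the tautological line bundle
over it. A subgroup of $\SU(\psi)(k)$ is \emph{arithmetic} if it is
commensurable with the stabilizer of an $\Ocal_k$-lattice in $W(k)$. As we are
always free to pass to a subgroup of finite index, the arithmetic groups by
which we divide are taken to be neat.

The following facts can be found in \cite[Section 4]{looij} and \cite{amrt}. For
such a group $\G$, the manifold $X=\G\bs\BB$ has a normal projective
compactification $X^\bb$, to which $\LL$ descends as an ample line bundle
$\Lcal$. The automorphic forms of weight $l$ are the sections of
$\Lcal^{\otimes l}$. The boundary consists of finitely many cusps, one for each
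$\G$-orbit of $k$-isotropic lines. The toroidal compactification
$\beta:X^\tor\to X^\bb$ is smooth and projective. It replaces a cusp $c$ by an
abelian variety $\Delta_c$ of dimension $n-1$ with ample conormal bundle. We put
$\Delta:=\sum_c\Delta_c$ and write $\Lcal$ for $\beta^*\Lcal$ as well. In
additive notation, $l\Lcal-\Delta$ is then ample for large $l$. If
$\G'\subset\G$ has finite index, then we mark the objects attached to $\G'$ with
a prime. The map $X'^\bb\to X^\bb$ is finite and is unramified over $X$.

Let $I$ be a $k$-isotropic line with cusp $c$. Choose isotropic vectors
$e\in I(k)$ and $f\in W(k)$ with $\psi(e,f)=1$ and let $U$ be their orthogonal
complement. If we represent a point of $\BB$ by
\[
z=se+f+w,\qquad s\in\CC,\ w\in U,
\]
then $\BB$ is the set where the \emph{height}
$\psi(z,z)=2\operatorname{Re}(s)+\psi(w,w)$ is positive. The sets where the
height exceeds a positive constant are the \emph{horoballs} at $I$. They are
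convex, and the quotients of the small ones by the stabilizer $\G_I$ form a basis
of punctured neighborhoods of $c$. An element of $\G_I$ adds to $s$ an affine
function of $w$ and translates $w$. These translations form a lattice $\Lambda_I$
in $U$ that is contained in $U(k)$. The center of $\G_I$ is generated by a
translation $s\mapsto s+\sqrt{-1}\,s_0$ with $s_0>0$, and the commutator subgroup
of $\G_I$ has finite index in it. With $q:=\exp(-2\pi s/s_0)$, the pair $(q,w)$
gives local coordinates on $X^\tor$ along $\Delta_c=\{q=0\}\cong U/\Lambda_I$,
and the section $z$ of $\LL$ generates $\Lcal$ there. The fundamental group of
$X^\tor$ is the quotient of $\G$ by the subgroup that the centers of the groups
$\G_I$ generate.

\subsection{Arrangement divisors}
A \emph{hyperball} will always be a rational one: it is of the form
$\BB_H=\PP(H)\cap\BB$, where $H=v^\perp$ for some $v\in W(k)$ with
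$\psi(v,v)<0$. An \emph{arrangement} is a union of finitely many orbits of
hyperballs under an arithmetic group. It is locally finite on $\BB$.

\begin{definition}
An \emph{arrangement divisor} for $\G$ is a $\G$-invariant divisor
$D=\sum n_H\BB_H$ on $\BB$ that is supported by an arrangement. It descends to a
divisor on $X$, whose closures we denote by $D^\bb$ and $D^\tor$. We call $D$
\emph{Cartier}, resp.\ \emph{$\QQ$-Cartier}, if $D^\bb$ is. We call it
\emph{neutral} at a cusp $c$ if some positive multiple of $D^\tor$ is the divisor
of a meromorphic function on a neighborhood of $\Delta_c$.
\end{definition}

The first two properties are inherited by subgroups of finite index. A divisor
that is neutral at every cusp is $\QQ$-Cartier and satisfies
$\beta^*D^\bb=D^\tor$. We write $D_H$ for the sum of the distinct hyperballs in
the $\G$-orbit of $\BB_H$.

If $H=v^\perp$ contains $I$, then $\psi(z,v)=\psi(f+w,v)$ does not involve $s$.
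So $\BB_H$ is then the preimage of an affine hyperplane in $U$, defined over $k$,
under the surjection $w:\BB\to U$. These are the only hyperballs that matter near
the cusp:

\begin{lemma}\label{near}
Given an arrangement, every member of it that meets a sufficiently small
horoball at $I$ is of the form $\BB_H$ with $H\supset I$.
\end{lemma}
\begin{proof}
We can choose the normal vectors $v$ of the members in a fixed lattice and with
$|\psi(v,v)|$ bounded. The nonzero values of $|\psi(e,v)|$ are then bounded away
from $0$. Suppose that $\psi(e,v)\ne0$. The orthogonal projection $e'$ of $e$ to
$v^\perp$ has $\psi(e',e')=|\psi(e,v)|^2/|\psi(v,v)|>0$. If $z=se+f+w$ is a
positive vector in $v^\perp$, then the reversed Cauchy-Schwarz inequality gives
$1=|\psi(z,e')|^2\ge\psi(z,z)\psi(e',e')$. This bounds the height of $z$.
\end{proof}

Let us say that $\G$ \emph{separates} $H$ if the distinct hyperballs in the
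$\G$-orbit of $\BB_H$ are disjoint. The next lemma is implicit in \cite{looij}.

\begin{lemma}\label{normal}
A given $H$ is separated by all sufficiently small arithmetic groups. If $\G$
separates $H$, then $D_H^\tor$ is a smooth connected hypersurface whose normal
bundle is the restriction of $\Lcal^{-1}$.
\end{lemma}
\begin{proof}
Choose an $\Ocal_k$-lattice on which $\psi$ is integral and a normal vector $v$
of $H$ in it. Let $\g$ be congruent to $1$ modulo an integer $N>2|\psi(v,v)|$ on
this lattice. If $\g\BB_H$ meets $\BB_H$, then $v$ and $\g v$ lie in a negative
definite subspace. So $\psi(\g v-v,v)\in N\Ocal_k$ has absolute value $<N$ and
hence vanishes. Then $\psi(\g v-v,\g v-v)=0$, so that $\g v=v$.

Now suppose that $\G$ separates $H$. The members of the orbit that pass through
$I$ define a locally finite collection of disjoint affine hyperplanes in $U$.
Together with Lemma \ref{near} this shows that $D_H^\tor$ is smooth. If $\g\in\G$
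preserves $H$, then it multiplies $v$ by a unit of $\Ocal_k$, which is $1$ by
neatness. So the section $\psi(\;\cdot\;,\g v)$ of $\LL^{-1}$ only depends on
$\g H$. It vanishes simply along $\g\BB_H$, and this remains true along $\Delta$,
where it is an affine function of $w$. The derivatives of these sections
identify the normal bundle with $\Lcal^{-1}$.
\end{proof}

\begin{lemma}\label{translate}
Let $\G'\subset\G$ be a normal subgroup of finite index, $D$ an arrangement
divisor for $\G'$, and $\g\in\G_I$. Then $\g D-D$ is neutral at the cusp $c'$ of
$X'^\bb$ defined by $I$.
\end{lemma}
\begin{proof}
On a small horoball at $I$, the divisor $D$ is a finite linear combination of
$\G'_I$-orbits of hyperballs through $I$. Consider one such orbit, say of the
hyperball $\lambda(w)=b$, where $\lambda$ is a nonzero linear form on $U$ defined
over $k$. Since $\lambda(\Lambda'_I)$ lies in $k$, it is a lattice in $\CC$. So
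$\lambda$ defines a submersion from a neighborhood of $\Delta_{c'}$ to the
elliptic curve $\CC/\lambda(\Lambda'_I)$. Our orbit defines the fiber over $b$,
and its image under $\g$ defines the fiber over a translate $b'$ of $b$. As a
power of $\g$ lies in $\G'_I$, the translation has finite order. By Abel's
theorem a positive multiple of $(b')-(b)$ is the divisor of an elliptic function,
and we pull back that function.
\end{proof}

\begin{lemma}\label{index}
A $\QQ$-Cartier arrangement divisor for $\G$ is Cartier for a subgroup of finite
index.
\end{lemma}
\begin{proof}
Let $D$ be the divisor and let $g$ be a local equation for $lD^\bb$ at the cusp
defined by $I$. On a small horoball, which is simply connected, $g$ has an $l$th
root. This root has divisor $D$ and it is invariant under the $l$th powers of the
elements of $\G_I$. Let $\G_1$ be the stabilizer of a lattice and choose $j>0$
such that $\G$ contains all $j$th powers of elements of $\G_1$. Every
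$\g\in\G_I$ satisfies $(\g-1)^3=0$. So if $\g\equiv1$ modulo $2l^2j^2$ on the
lattice, then the binomial series shows that the unipotent element $\g^{1/lj}$
lies in $\G_1$. Such a $\g$ is thus an $l$th power in $\G_I$. We impose this
congruence for one $I$ in every $\G$-orbit and pass to a normal subgroup of $\G$
of finite index on which all these congruences hold. The roots then descend to
local equations at all of its cusps.
\end{proof}

Effective Cartier arrangement divisors are plentiful. We recall the standard
argument; compare \cite{bkps} and \cite{hof1}.

\begin{lemma}\label{borcherds}
Given finitely many hyperballs, there is a nonzero automorphic form for some
arithmetic group which vanishes on these and whose divisor is an arrangement
divisor.
\end{lemma}
\begin{proof}
Choose an $\Ocal_k$-lattice $\Lambda\subset W(k)$ on which $\psi$ is integral,
and normal vectors $v_i\in\Lambda$ for the given hyperballs. With the quadratic
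form $Q(x)=\psi(x,x)$, it is an even lattice of signature $(2,2n)$. For all large
$t$ it embeds primitively in the even unimodular lattice $\tilde\Lambda$ of
signature $(2,2+24t)$, see \cite{nikulin}. We take $t\ge\max|Q(v_i)|$. The
modular form $\eta^{-24t}$ has positive Fourier coefficients in all degrees
$\ge-t$. By \cite[Theorem 13.3]{borcherds} it therefore lifts to a holomorphic
automorphic form on the type IV domain of $\tilde\Lambda$, with a character of
finite order, whose zero set is the union of the hyperplane sections $x^\perp$
with $x\in\tilde\Lambda$ and $-t\le Q(x)<0$.

The ball $\BB$ lies in this domain. On $W$ the linear form defined by $x$ is
$\psi(\;\cdot\;,x')$, where $x'\in W(k)$ is the orthogonal projection of $x$. Only
finitely many of these $x$ have $x'=0$. We divide our form by the corresponding
linear forms, each as often as possible, and restrict the quotient to $\BB$. A
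power of the result is a nonzero automorphic form for any arithmetic group that
preserves $\Lambda$ and acts trivially on its discriminant group, because such a
group acts on $\tilde\Lambda$ and fixes $\Lambda^\perp$. Its zero set is a union
of hyperballs that includes the given ones. As this zero set is algebraic in $X$,
it consists of finitely many orbits.
\end{proof}

\section{Differentials that vanish along a hyperball}

By a \emph{differential} we mean a closed holomorphic $1$-form on $\BB$ that is
invariant under some arithmetic group. The group $\SU(\psi)(k)$ acts on the space
of differentials, since conjugation by its elements preserves arithmeticity.

\begin{lemma}\label{extend}
A $\G$-invariant differential extends to a holomorphic $1$-form on $X^\tor$.
\end{lemma}
\begin{proof}
Write it as $dF$. Then $\g\mapsto F\circ\g-F$ is a homomorphism $\G\to\CC$. It
vanishes on the commutator subgroup of $\G_I$ and hence on the center. So $F$ has
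a Laurent expansion $\sum_jF_j(w)q^j$. The terms with $j\ne0$ are
$\G_I$-invariant, which means that $F_j$ is a section of the $j$th power of the
conormal bundle of $\Delta_c$. This bundle is ample and $\dim\Delta_c>0$, and so
$F_j=0$ for $j<0$.
\end{proof}

The pull-back $dF_0$ of this form to $\Delta_c$ is translation invariant. We call
it the \emph{boundary value} at $I$. If it is nonzero, then the extended form
has no zero on $\Delta_c$, and hence the differential has no zero on some
horoball at $I$.

\subsection{A theta series}
Choose a basis of $W(k)$ on which $\psi$ has a rational Gram matrix $G$, for
instance an orthogonal basis. This identifies $W$ with $\CC^{n+1}$. We shall use
the \emph{bilinear} form $(x,y):=x^tGy$. So $\psi(x,y)=(x,\bar y)$ and
\begin{equation}\label{unitary}
(\g x,\bar\g y)=(x,y)\quad\text{for all }\g\in\SU(\psi).
\end{equation}
If $\psi(z,z)>0$, then $(z,z)\ne0$, for otherwise the real and imaginary parts of
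$z$ would span a positive definite real plane. Since $\BB$ is simply connected,
there is a holomorphic map $u:\BB\to W$ such that $u(p)$ spans the line $p$ and
$(u,u)=1$. For $a\in\QQ^{n+1}$ we put
\[
\alpha_a:=\sum_{x\in a+\ZZ^{n+1}}
\exp\Big(\pi\sqrt d\,\big((x,x)-2(x,u)^2\big)\Big)\,(x,du).
\]
On the real points of $\BB$ this is, up to normalization, the value at
$\sqrt{-d}$ of the Kudla-Millson theta series \cite{km} of real hyperbolic space.

\begin{proposition}\label{theta}
The series $\alpha_a$ converges to a differential.
\end{proposition}
\begin{proof}
We use the classical transformation law of the series
\[
\theta(\tau):=\sum_{x\in a+\ZZ^{n+1}}\exp(\pi\sqrt{-1}\,x^t\tau x)\,x
\]
on the Siegel upper half space. For all
$M=\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$ in a
suitable congruence subgroup of $\Sp(2n+2,\ZZ)$ we have
\begin{equation}\label{law}
\theta(M\tau)=\zeta\,\det(J)^{1/2}\,J\theta(\tau),\qquad J:=M_3\tau+M_4,
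\end{equation}
where $\zeta$ is an eighth root of unity that does not depend on $\tau$. This is
the derivative at the origin of the transformation formula for the theta function
with rational characteristic $(a,0)$, see \cite[Chapters II and V]{igusa}.

Put $\delta:=\sqrt{-1}\sqrt d$. For $p\in\BB$ and $u=u(p)$, let $\tau(p)$ be the
symmetric matrix of the quadratic form $\delta\big(2(x,u)^2-(x,x)\big)$ and let
$u^\circ$ be the orthogonal complement of $u$ for the bilinear form. Consider the
linear automorphism
\[
(z^+,z^-)\mapsto\big(\delta G(z^+-z^-),\;z^++z^-\big)
\]
of $\CC^{n+1}\oplus\CC^{n+1}$. It takes $\CC u\oplus u^\circ$ to the set of pairs
$(\tau(p)x,x)$, and it takes the alternating form
$(z_1^+,z_2^-)-(z_1^-,z_2^+)$ to a multiple of the standard symplectic form. If
$\g=P+\delta Q\in\SU(\psi)$ with $P$ and $Q$ real, then it takes $\g\oplus\bar\g$
to the real matrix
\[
M(\g):=\begin{pmatrix}GPG^{-1}&-d\,GQ\\QG^{-1}&P\end{pmatrix}.
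\]
It follows from \eqref{unitary} that $M(\g)$ is symplectic, that
$M(\g)\tau(p)=\tau(\g p)$, and that the associated matrix $J$ is equal to $\g$ on
$\CC u$ and to $\bar\g$ on $u^\circ$. The imaginary part of $\tau(p)$ is positive
definite when $p$ is real, and hence for all $p$, as $\SU(\psi)$ is transitive on
$\BB$. So if we write $\theta$ for $\theta\circ\tau$, then
$\alpha_a=(\theta,du)$ converges locally uniformly. It is closed, because each
term is a function of $(x,u)$ times $d(x,u)$.

Write $u':=u\circ\g$ and define the function $j$ by $\g u=ju'$. By
\eqref{unitary} we have $\bar\g u\equiv j^{-1}u'$ modulo $u'^\circ$. So $J$ and
$\bar\g$ induce the same isomorphism $u^\circ\to u'^\circ$ and differ by the factor
$j^2$ on the quotients. Hence $\det J=j^2$. If $\g$ lies in a sufficiently small
congruence subgroup, then \eqref{law} applies to $M(\g)$ and gives
\[
\theta\circ\g=\zeta j\,(\g\theta^++\bar\g\theta^-),
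\]
where $\theta=\theta^++\theta^-\in\CC u\oplus u^\circ$ and the sign of the square
root has been absorbed in $\zeta$. Now $du$ takes its values in $u^\circ$, and
$du'=j^{-1}\g\,du-j^{-1}u'\,dj$ takes its values in $u'^\circ$. Therefore
\[
\g^*\alpha_a=\zeta j\,(\bar\g\theta^-,du')=\zeta\,(\bar\g\theta^-,\g\,du)
=\zeta\,(\theta^-,du)=\zeta\alpha_a .
\]
So $\alpha_a$ is invariant under a subgroup of finite index.
\end{proof}

\subsection{Its values along a hyperball}
Let us say that a differential is \emph{conormal} to $\BB_H$ if its pull-back to
$\BB_H$ is zero.

\begin{proposition}\label{conormal}
Let $\BB_H$ be a hyperball.
\begin{enumerate}
\item[(i)] For every $p\in\BB_H$ there is a differential conormal to $\BB_H$ that
does not vanish at $p$.
\item[(ii)] For every $k$-isotropic line $I\subset H$ there is a differential
conormal to $\BB_H$ whose boundary value at $I$ is nonzero.
\end{enumerate}
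\end{proposition}
\begin{proof}
Choose the basis above in such a way that it consists of a basis of $H(k)$ and a
normal vector $v$ of $H$, and let $\alpha:=\alpha_{v/4}$. The summation is then
over the vectors $y+tv$ with $y\in\ZZ^n\subset H$ and $t\in\frac14+\ZZ$. At a
point of $\BB_H$ we have $(v,u)=0$, and the terms involving $(y,du)$ cancel
under $y\mapsto-y$. What is left there is
\begin{equation}\label{along}
\alpha=\kappa\,\vartheta\,(v,du),\quad\text{where}\quad
\vartheta:=\sum_{y\in\ZZ^n}\exp\Big(\pi\sqrt d\,\big((y,y)-2(y,u)^2\big)\Big)
\end{equation}
and $\kappa:=\sum_tt\exp(\pi\sqrt d\,(v,v)t^2)$. If we put
$r:=\exp(\pi\sqrt d\,(v,v)/16)$, then $0<r<1$ and Jacobi's identity yields
\[
4\kappa=\sum_{i\ge0}(-1)^i(2i+1)\,r^{(2i+1)^2}=r\prod_{i\ge1}(1-r^{8i})^3>0 .
\]
The function $(v,u)$ is a reduced equation for $\BB_H$. So \eqref{along} shows
that $\alpha$ is conormal to $\BB_H$ and that it does not vanish at the real
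points of $\BB_H$, where $\vartheta$ is a sum of positive terms.

The common zeros on $\BB_H$ of all the conormal differentials thus form a proper
closed subset. This subset is invariant under $\SU(H)(k)$, which is dense in the
real group $\SU(H)$. As the latter is transitive on $\BB_H$, the subset is empty.
This proves (i).

For (ii) we let the basis of $H(k)$ consist of vectors $e,f$ as in \ref{setup}
and an orthogonal basis of their orthogonal complement in $H(k)$. At the point
$(s,w)=(s,0)$ with $s>0$ we may assume that $u=(se+f)/\sqrt{2s}$. The derivative
of $u$ with respect to $w$ in the direction $v$ is there $v/\sqrt{2s}$, and so
$\alpha$ takes on this tangent vector the value
$\kappa\,(v,v)\,\vartheta/\sqrt{2s}$. For $s\to\infty$ this tends to the boundary
value of $\alpha$, evaluated on $v$. If we retain in $\vartheta$ only the terms
with $y\in\ZZ e$, then we find that
\[
\vartheta\ge\sum_{i\in\ZZ}\exp(-\pi\sqrt d\,i^2/s)\ge d^{-1/4}\sqrt s-1 .
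\]
So the limit is nonzero.
\end{proof}

\section{Contraction of hyperballs in abelian varieties}

In \cite{looij} the divisor $D_H^\tor$ is contracted by means of Poincar\'e
series. For us it is essential that an abelian variety can do this, as the
contraction is then visible in the first homology group.

\begin{theorem}\label{fiber}
Let $\Hcal$ be an arrangement that is invariant under an arithmetic group $\G_0$.
Then $\G_0$ has a subgroup $\G$ of finite index with the following properties for
every $\BB_H\in\Hcal$. The group $\G$ separates $H$, and there is a morphism
$h:X^\tor\to A$ to an abelian variety, surjective on fundamental groups, such that
$D_H^\tor$ is a connected component of $h^{-1}(0)$.
\end{theorem}
\begin{proof}
Let $\BB_H\in\Hcal$. Its stabilizer $\G_{0,H}$ acts on $\BB_H$ as an arithmetic
group. It has finitely many orbits of $k$-isotropic lines in $H$ (possibly none
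when $n=2$). For one line in each orbit we choose a differential as in
Proposition \ref{conormal}(ii) and a horoball on which that differential has no
zero. The complement in $\BB_H$ of the $\G_{0,H}$-translates of these horoballs is
compact modulo $\G_{0,H}$. By Proposition \ref{conormal}(i) we can therefore
enlarge our collection to a finite set of differentials conormal to $\BB_H$ whose
$\G_{0,H}$-translates have no common zero on $\BB_H$.

We do this for one member of every $\G_0$-orbit in $\Hcal$. Let $\G$ be a normal
subgroup of $\G_0$ of finite index that separates these members and fixes the
finitely many chosen differentials. Being normal, $\G$ separates all members of
$\Hcal$ and fixes all $\G_0$-translates of the differentials. In view of Lemmas
\ref{near}, \ref{normal} and \ref{extend} we have now achieved the following for
every $\BB_H\in\Hcal$: the hypersurface $D_H^\tor$ is smooth and connected, and for
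every point $x$ on it there is a closed holomorphic $1$-form on $X^\tor$ that pulls
back to zero on $D_H^\tor$ and does not vanish at $x$.

Let $A$ be the quotient of $\Alb(X^\tor)$ by the image of $\Alb(D_H^\tor)$, and
let $h:X^\tor\to A$ be the natural map, normalized by $h(D_H^\tor)=0$. It is
surjective on fundamental groups, because we divide by a connected subgroup. A
$1$-form as above is the pull-back of an invariant form on $A$. So its local
primitive that vanishes at $x$ vanishes on $h^{-1}(0)$ near $x$. The zero set of
this primitive is a smooth hypersurface germ that contains the germ of
$D_H^\tor$, and hence is equal to it. So $D_H^\tor$ is open in $h^{-1}(0)$. It is
also closed and connected.
\end{proof}

\section{Splitting an arrangement}

\subsection{A single orbit}\label{single}
Let $\G$, $H$ and $h:X^\tor\to A$ be as in Theorem \ref{fiber} and put $D:=D_H$.
Write $A=T/L$, where $T$ is a complex vector space and $L$ a lattice. We fix a
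Hermitian metric on $T$ and denote the resulting K\"ahler form on $A$ by $\omega$.
Lift $h$ to a map $\tilde h:\BB\to T$ that vanishes on $\BB_H$. Then
\[
\tilde h(\g p)=\tilde h(p)+\chi(\g)
\]
for a surjective homomorphism $\chi:\G\to L$ that factors through
$\pi_1(X^\tor)$.

Suppose that the cusp $c$ defined by $I$ lies on $D^\bb$. Then $\Delta_c$ is
connected and meets $D^\tor$ without being contained in it. So $h$ is not constant
on $\Delta_c$, and hence $\chi(\G_I)\ne0$. This subgroup of $L$ only depends on
$c$. Let us call a surjection $\phi:L\to\ZZ/m$ \emph{admissible} if it is still
surjective on each of these finitely many subgroups.

Given such a $\phi$, we label the hyperball $\g\BB_H$ by
$\phi\chi(\g)\in\ZZ/m$. This is well defined, as $\chi(\g)$ is the value of
$\tilde h$ on $\g\BB_H$. Let $D(t)$ be the sum of the hyperballs with label $t$.
These divisors are nonzero and satisfy
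\[
D=\sum_{t\in\ZZ/m}D(t),\qquad \g D(t)=D(t+\phi\chi(\g)).
\]
Let $\G'\subset\ker(\phi\chi)$ be a normal subgroup of $\G$ of finite index that
contains the centers of all the groups $\G_I$, so that $X'^\tor\to X^\tor$ is
unramified. We regard the $D(t)$ as arrangement divisors for $\G'$. The
hypersurfaces $D(t)^\tor\subset X'^\tor$ are smooth and pairwise disjoint, as
they partition the set of connected components of the preimage of $D^\tor$.

\begin{lemma}\label{neutral}
The divisors $D(t)-D(t')$ are neutral at every cusp of $X'^\bb$.
\end{lemma}
\begin{proof}
Let $I$ be a $k$-isotropic line. If its cusp in $X^\bb$ is not on $D^\bb$, then
there is nothing to prove. Otherwise admissibility provides a $\g\in\G_I$ with
$\g D(t')=D(t)$, and Lemma \ref{translate} applies.
\end{proof}

\begin{lemma}\label{lelong}
Let $C\subset X'^\tor$ be an irreducible curve.
\begin{enumerate}
\item[(i)] If $C\subset D(t)^\tor$, then $D(t)^\tor\cdot C=-\Lcal\cdot C$.
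\item[(ii)] If $C\not\subset D(t)^\tor$ and all nonzero vectors in $\ker\phi$ have
length $>2\rho$, then
\[
D(t)^\tor\cdot C\le\frac1{\pi\rho^2}\int_Ch^*\omega .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{normal}. For (ii) we may assume that $C$ meets
$D(t)^\tor$. The map $\tilde h$ induces a lift
$h':X'^\tor\to A':=T/\ker\phi$ of $h$. If we regard $t$ as a point of
$L/\ker\phi\subset A'$, then $D(t)^\tor$ is a union of connected components of
$h'^{-1}(t)$. So the map $g:\tilde C\to A'$ that $h'$ induces on the
normalization of $C$ is not constant.

Affine coordinates on $A'$ centered at $t$ pull back to functions that are
divisible by a local equation of $D(t)^\tor$. Hence $D(t)^\tor\cdot C$ is at most
the sum $\mu$ of the vanishing orders of $g-t$ at the points of $g^{-1}(t)$. This
number $\mu$ is the multiplicity of the cycle $g_*\tilde C$ at $t$. By assumption
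the ball of radius $\rho$ about $t$ embeds in $A'$. According to Lelong's
inequality \cite[Chapter 3, \S2]{gh}, an effective analytic $1$-cycle in a
Euclidean ball of radius $\rho$ that has multiplicity $\mu$ at the center has area
at least $\mu\pi\rho^2$. The total area of $g_*\tilde C$ is $\int_Ch^*\omega$.
\end{proof}

\subsection{All orbits at once}
We apply this to all the components of a $\QQ$-Cartier divisor, with the same $m$
for each.

\begin{theorem}\label{main}
Let $E$ be a nonzero effective $\QQ$-Cartier arrangement divisor for an arithmetic
group $\G_0$, and let $\epsilon$ be a rational number with $0<\epsilon<1$. Then
there exist a subgroup $\G\subset\G_0$ of finite index and a decomposition
\[
E=Z_1+\cdots+Z_m
\]
into nonzero reduced arrangement divisors for $\G$ such that for every $i$,
\begin{enumerate}
\item[(i)] $Z_i^\bb$ is a Cartier divisor on $X^\bb$ and
\item[(ii)] the restriction of $-Z_i^\bb-(1-\epsilon)\Lcal$ to $Z_i^\bb$ is ample.
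\end{enumerate}
In particular, each $Z_i^\bb$ has an ample conormal bundle.
\end{theorem}
\begin{proof}
We shall shrink the group three times. To begin with, let $\G$ be the subgroup
that Theorem \ref{fiber} provides for the support of $E$. Write
$E=\sum_{a=1}^rn_aD_a$, where the $D_a$ are distinct $\G$-orbits of hyperballs and
$n_a>0$, and put $\nu:=\sum n_a$. The objects that \ref{single} attaches to $D_a$
get the subscript $a$. We have $\beta^*E^\bb=E^\tor+B$ for a $\QQ$-divisor $B$
supported by $\Delta$.

There is a constant $K>0$ such that
\begin{equation}\label{bounds}
B\cdot C\le K\,\Lcal\cdot C\quad\text{and}\quad
\int_Ch_a^*\omega_a\le K\,\Lcal\cdot C
\end{equation}
for all $a$ and all irreducible curves $C\subset X^\tor$ not contained in
$\Delta$. Indeed, choose $l$ such that $l\Lcal-\Delta$ is ample. The numbers
$\Delta_c\cdot C$ are nonnegative and their sum is less than $l\Lcal\cdot C$,
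which gives the first bound. For the second, note that $h_a^*\omega_a$ is
dominated by a multiple of a K\"ahler form in the class $l\Lcal-\Delta$ and that
$(l\Lcal-\Delta)\cdot C\le l\Lcal\cdot C$. By the projection formula,
\eqref{bounds} remains true, with the same $K$, on every finite unramified cover
of $X^\tor$.

Choose $\rho$ so large that $\nu K/(\pi\rho^2)<\epsilon/4$. For every $a$ choose
a surjection $L_a\to\ZZ$ that is nonzero on the finitely many nonzero vectors of
length $\le2\rho$ and on the finitely many subgroups $\chi_a(\G_I)$ that belong to
the cusps on $D_a^\bb$. If $m$ is a sufficiently large prime, then its reduction
$\phi_a:L_a\to\ZZ/m$ has the same properties. So $\phi_a$ is admissible and
satisfies the hypothesis of Lemma \ref{lelong}(ii). We also require that
$m\ge\max n_a$ and $K/m<\epsilon/4$.

Put $\G':=\bigcap_a\ker(\phi_a\chi_a)$. Choose arbitrary subsets
$S_a\subset\ZZ/m$ with $|S_a|=n_a$ and define
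\[
Z_i:=\sum_{a=1}^r\ \sum_{t\in S_a}D_a(t+i),\qquad i=1,\dots,m.
\]
These are nonzero reduced arrangement divisors for $\G'$ whose sum is $E$. Let
$Z$ be one of them. Then $mZ-E$ is a sum of divisors of the form
$D_a(t)-D_a(t')$, and so it is neutral at every cusp by Lemma \ref{neutral}. It
follows that $Z$ is $\QQ$-Cartier and that on $X'^\tor$ we have
\[
\beta'^*Z^\bb=Z^\tor+\tfrac1mB',
\]
where $B'$ is the pull-back of $B$.

Consider an irreducible curve on $Z^\bb$ and let $C\subset Z^\tor$ be its strict
transform, which is not contained in the boundary. At least one of the $\nu$
summands $D_a(t+i)^\tor$ of $Z^\tor$ contains $C$. By Lemma \ref{lelong} and
\eqref{bounds}, a summand that contains $C$ contributes $-\Lcal\cdot C$ to
$Z^\tor\cdot C$, and any other summand contributes at most
$K(\pi\rho^2)^{-1}\Lcal\cdot C$. Hence
\[
\beta'^*Z^\bb\cdot C\le\Big(-1+\frac{\nu K}{\pi\rho^2}+\frac Km\Big)\Lcal\cdot C
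\le-\big(1-\tfrac\epsilon2\big)\,\Lcal\cdot C .
\]
So $-Z^\bb-(1-\frac\epsilon2)\Lcal$ is nef on $Z^\bb$. The sum of a nef class and
an ample class is ample, and so we obtain (ii) by adding $\frac\epsilon2\Lcal$.

Finally, by Lemma \ref{index} there is a subgroup of $\G'$ of finite index for
which all the $Z_i$ are Cartier. Property (ii) persists, since ampleness is
preserved by pull-back under a finite morphism. This last subgroup is the desired
one.
\end{proof}

\section{Some applications}

\subsection{Looijenga's question}
The following corollary answers both parts of \cite[Question 6.1]{looij}. Our
groups have characters of infinite order, and part (iii) says that it does not
help to allow these as multipliers.

\begin{corollary}\label{answer}
Let $\G_0$ be any arithmetic subgroup of $\SU(\psi)(k)$ and let a finite nonempty
set of hyperballs be given. Then there exist a subgroup $\G\subset\G_0$ of finite
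index and a reduced arrangement divisor $Z$ for $\G$ that contains these
hyperballs, such that $Z^\bb$ is a Cartier divisor on $X^\bb$ and
\begin{enumerate}
\item[(i)] $Z^\bb$ can be blown down analytically to a finite set,
\item[(ii)] every automorphic form whose zero set is contained in $Z$ is constant,
\item[(iii)] $Z^\bb$ is not numerically proportional to $\Lcal$, and no nonzero
multiple of $Z$ is the divisor of a meromorphic automorphic form, of any weight
and with any character $\G\to\CC^\times$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be the divisor of a form as in Lemma \ref{borcherds}; we shrink $\G_0$ so
that it fixes this form. After replacing the form by a power, we may assume that
all multiplicities of $E$ are at least the number of given hyperballs. In the
proof of Theorem \ref{main} we can then choose the sets $S_a$ in such a way that
they contain the labels of the given hyperballs. We take $Z:=Z_m$.

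By Grauert's criterion \cite[\S3, Satz 8]{grauert}, a compact Cartier divisor with
ample conormal bundle can be blown down to a finite set. This gives (i).

As a generically reduced Cartier divisor on a normal variety, $Z^\bb$ is reduced.
Its components have positive dimension, and so no positive power of its normal
bundle has a nonzero section. By induction on $j$ it follows that
$H^0(X^\bb,\Ocal(jZ^\bb))=\CC$ for all $j\ge0$. If a form of weight $l$ has its
zero set in $Z$, then every positive power of $\Lcal^{\otimes l}$ embeds in some
$\Ocal(jZ^\bb)$. Since $\Lcal$ is ample, this forces $l\le0$, and so the form is
constant. This proves (ii).

The divisor $Z^\bb$ has positive degree with respect to $\Lcal$ and is negative on
the curves that it contains. So it is not numerically proportional to $\Lcal$.
Suppose that $jZ$ is the divisor of a form $g$ of weight $l$ with a character.
Upon replacing $g$ by a nonzero power we may assume that $j>0$ and that the
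character is trivial on the centers of the groups $\G_I$, as these map to the
torsion subgroup of $H_1(\G)$. The character then defines a flat line bundle on
$X^\tor$, and the argument of Lemma \ref{extend} shows that $g$ extends to a
section of the twist of $\Lcal^{\otimes l}$ by this bundle. The divisor of this
section is numerically equivalent to $l\Lcal$. It differs from $j\beta^*Z^\bb$ by a
divisor that is supported by $\Delta$ and is numerically trivial on $\Delta$. The
normal bundle of $\Delta$ being negative, the difference is zero. So $jZ^\bb$ is
numerically equivalent to $l\Lcal$, which is a contradiction.
\end{proof}

Nor is the principle rescued by asking for ampleness. With $E$ and $Z$ as in this
proof and $j$ large, $jE+Z$ is an effective Cartier arrangement divisor that is
ample and has the same support as the divisor of a Borcherds product. But it is
not numerically proportional to $\Lcal$.

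\subsection{The Picard number of a Baily-Borel compactification}
If we allow negative coefficients, then a single orbit of pairwise disjoint
hyperballs already provides a large supply of counterexamples.

\begin{theorem}\label{picard}
Let $\G_0$ be an arithmetic subgroup of $\SU(\psi)(k)$ and $\BB_H$ a hyperball.
There exist a subgroup $\G\subset\G_0$ of finite index that separates $H$, a
surjection $\G\to\ZZ$ and an integer $m_0>0$ with the following property. If $m$
is prime to $m_0$ and $X_m\to X$ is the associated cyclic cover of degree $m$,
then $\Lcal$ and the Cartier arrangement divisors supported by the $\G$-orbit of
$\BB_H$ span a group of rank at least $m$ modulo numerical equivalence on
$X_m^\bb$. In particular, the Picard number of $X_m^\bb$ is at least $m$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{fiber} to the $\G_0$-orbit of $\BB_H$ and use the notation of
\ref{single}. Choose a surjection $L\to\ZZ$ that is nonzero on the groups
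$\chi(\G_I)$ of the cusps on $D^\bb$, compose it with $\chi$, and let $m_0$ be the
product of the indices of the images of these groups. For $m$ prime to $m_0$ the
reduction $L\to\ZZ/m$ is admissible. By Lemma \ref{neutral}, every divisor
$F=\sum_tc_tD(t)$ with $\sum_tc_t=0$ is then $\QQ$-Cartier, and the pull-back of
$F^\bb$ to $X_m^\tor$ is $F^\tor$. Let $C_t\subset D(t)^\tor$ be an irreducible
curve that is not contained in the boundary. It is disjoint from the other
$D(t')^\tor$, and so Lemma \ref{lelong}(i) gives
\[
(l\Lcal+F^\tor)\cdot C_t=(l-c_t)\,\Lcal\cdot C_t .
\]
If $l\Lcal+F^\bb$ is numerically trivial, then all the $c_t$ are therefore equal
to $l$. As their sum is zero, they all vanish and so does $l$.
\end{proof}

This order of growth cannot be improved for these covers. Indeed, $X_m^\tor$ is
an unramified cover of degree $m$ of a fixed finite complex, so that its second
Betti number is bounded by a constant times $m$.

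For large $m$ the group defining $X_m$ is not a congruence group, and the same is
true of the groups in the proof of Theorem \ref{main}. For by strong
approximation, the closure of $\G$ in the group of finite adelic points of
$\SU(\psi)$ is compact and open, and such a group has a finite abelianization. So
only finitely many abelian covers of $X$ are defined by congruence groups.

\subsection{Two classical discriminants}
The GIT compactification of the moduli space of twelve points on a line is the
Baily-Borel compactification of a nine dimensional ball quotient (see
\cite[Section 7]{looij}), and that of the moduli space of cubic surfaces is the
Baily-Borel compactification of a four dimensional one \cite{act}. In either case
the discriminant is an irreducible ample $\QQ$-Cartier divisor, and its preimage
in the ball is a multiple of a reduced arrangement divisor. We can apply Theorem
\ref{main} to the latter. We conclude that each of these two compactified moduli
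spaces has a finite cover, which is again the Baily-Borel compactification of a
ball quotient, on which the reduced preimage of the discriminant is a sum of
Cartier divisors without common components, each of which can be blown down to a
finite set.

\end{document}
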